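\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{main-cor}[maintheorem]{Corollary}
\newtheorem{main-prop}[maintheorem]{Proposition}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\BB{\mathbb{B}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\e{\varepsilon}
\def\Leb{{\rm Leb}}
\def\Ent{{\rm Ent}}

\title[Semi-conjugacy rigidity without partial hyperbolicity]
{Semi-conjugacy rigidity for toral endomorphisms without partial hyperbolicity}
\author{Claude}
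\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a hyperbolic linear endomorphism of $\TT^2$ which is neither invertible nor expanding. For non-integer $r>1$, we classify all $C^r$ local diffeomorphisms semi-conjugate to $A$. Up to $C^r$ conjugacy, they are the maps $x\mapsto Ax+\psi(x)v^u$, where $v^u$ is an unstable eigenvector of $A$. No partial hyperbolicity is assumed. Such a map is partially hyperbolic whenever it is transitive, and Anosov whenever it preserves a volume.

The main point is that the stable component of the semi-conjugacy is a $C^r$ submersion. This answers a question of Gu and Xia for $r>1$, and we show that it fails for $r=1$.

In every dimension, we obtain the same smoothness for all $C^\infty$ local diffeomorphisms topologically conjugate to a totally non-invertible hyperbolic toral endomorphism.
\end{abstract}

\maketitle

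\section{Introduction}

By a theorem of Franks \cite{F70}, a toral diffeomorphism homotopic to a hyperbolic automorphism has that automorphism as a topological factor. This says little about its derivative. Even an area-preserving diffeomorphism which is topologically conjugate to the automorphism can have a neutral fixed point \cite{Ka79}.

Non-invertible maps with a contracting direction behave differently. Anosov endomorphisms of this kind are not structurally stable \cite{MP75,Pr76}, and a semi-conjugacy to the linear part is a strong restriction. Gu and Xia \cite{GX23} studied it for $C^1$ \emph{partially hyperbolic} local diffeomorphisms $f$ of $\TT^2$ with such a linear part $A$. They call $f$ \emph{$cu$-DA} if it has an unstable cone-field, \emph{$sc$-DA} if it has a stable bundle, and \emph{special} if its splitting consists of two invariant subbundles. They proved that $f$ is semi-conjugate to $A$ exactly when it is special. In that case a $cu$-DA map is Anosov and has the stable exponent of $A$. An $sc$-DA map has this exponent at the periodic points in the closure $\Lambda$ of the set where the semi-conjugacy is injective.

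Their arguments use the invariant foliations given by partial hyperbolicity. We consider the following question.

\begin{qst}
Which local diffeomorphisms are semi-conjugate to $A$, if nothing is assumed about the derivative?
\end{qst}

In this paper an \emph{endomorphism} is a local diffeomorphism of $\TT^d$. The letter $A$ denotes a hyperbolic linear endomorphism with splitting $\RR^d=L^s\oplus L^u$ and projections $\pi^s,\pi^u$. We always assume $L^s\neq0$ and $|\det A|\geqslant2$. If $\dim L^s=1$, the stable eigenvalue is $\lambda_s$.

We say that $f$ is \emph{semi-conjugate} to $A$ if $h\circ f=A\circ h$ for a continuous map $h$ homotopic to the identity. If $H$ is a lift of $h$, we call
\[H^s:=\pi^s\circ H:\RR^d\to L^s\]
the \emph{stable component} of the semi-conjugacy. The regularity $r\in(1,\infty]$ is never an integer. For a map of integer class, the results apply with every smaller $r$.

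\subsection{The semi-conjugacy and a normal form}

On the $2$-torus we give a complete answer.

\begin{maintheorem}\label{thm-A}
Let $f:\TT^2\to\TT^2$ be a $C^r$ endomorphism homotopic to $A$, and let $v^u$ span $L^u$. The following are equivalent:
\begin{enumerate}
\item $f$ is semi-conjugate to $A$;
\item $f$ preserves a topological foliation whose lifted leaves are at uniformly bounded Hausdorff distance from lines parallel to $L^u$;
\item a $C^r$ diffeomorphism homotopic to the identity conjugates $f$ to a map
\[x\mapsto Ax+\psi(x)v^u,\qquad \psi\in C^r(\TT^2,\RR).\]
\end{enumerate}
In this case $H^s$ is a $C^r$ submersion.
\end{maintheorem}

\begin{rmk}
Condition (2) plays the role of the special property. The maps in (3) need not be partially hyperbolic, since $\psi$ can be chosen to create a sink whose two eigenvalues have the same modulus.
\end{rmk}

\subsection{Rigidity of the semi-conjugacy}

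Sinks are the only obstruction to partial hyperbolicity.

\begin{main-cor}\label{cor-B}
Let $f:\TT^2\to\TT^2$ be a $C^r$ endomorphism semi-conjugate to $A$ via $h$.
\begin{enumerate}
\item Every ergodic measure of $f$ has $\log|\lambda_s|$ as a Lyapunov exponent.
\item If $f$ has no periodic sink, then it is a special $sc$-DA endomorphism.
\item $f$ is transitive if and only if $h$ is a homeomorphism.
\item If $f$ preserves a measure with positive continuous density, then it is Anosov.
\item If $f$ is $sc$-DA, then $h$ is a $C^r$ diffeomorphism along every stable leaf.
\end{enumerate}
\end{main-cor}

Item (5) answers \cite[Question 1.9]{GX23} positively for $r>1$. In class $C^1$, the rigidity of exponents in \cite[Theorem C]{GX23} extends from the periodic points of $\Lambda$ to all points of the torus, but smoothness fails.

\begin{maintheorem}\label{thm-C}
Let $f:\TT^2\to\TT^2$ be a $C^1$ $sc$-DA endomorphism semi-conjugate to $A$. Then $\frac1n\log\|Df^n|_{E^s_f(x)}\|\to\log|\lambda_s|$ uniformly in $x\in\TT^2$.
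\end{maintheorem}

\begin{main-prop}\label{prop-D}
Arbitrarily $C^1$-close to any $A:\TT^2\to\TT^2$ there is a $C^1$ Anosov endomorphism conjugate to $A$ for which $H^s$ is not Lipschitz along some stable leaf. In particular, Theorem \ref{thm-A} is false for $r=1$.
\end{main-prop}

\subsection{Higher-dimensional tori}

Following \cite{GL24}, we call $A$ \emph{totally non-invertible} if none of its eigenvalues is an algebraic unit. For $d=2$ this is automatic, because the characteristic polynomial is irreducible and $|\det A|\geqslant2$. We deduce Theorem \ref{thm-A} from the next result. Its last assertion extends the rigidity of $cu$-DA maps to all dimensions, without assuming dynamical coherence.

\begin{maintheorem}\label{thm-E}
Let $A:\TT^d\to\TT^d$ be totally non-invertible with $\dim L^s=1$, and let $f$ be a $C^r$ endomorphism semi-conjugate to $A$ via $h$. Assume that every ergodic measure $\mu$ of $f$ with $h_*\mu=\Leb$ has $d-1$ positive Lyapunov exponents. Then $H^s$ is a $C^r$ submersion.

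The assumption always holds if $d=2$. It also holds if $f$ has an unstable cone-field of dimension $d-1$, and then $f$ is a special Anosov endomorphism.
\end{maintheorem}

For a topological conjugacy we need no condition on exponents or on $\dim L^s$.

\begin{maintheorem}\label{thm-F}
Let $A:\TT^d\to\TT^d$ be totally non-invertible, and let $f$ be a $C^\infty$ endomorphism semi-conjugate to $A$ via a homeomorphism $h$. Then $H^s$ is a $C^\infty$ submersion. Moreover, $f$ has an invariant partially hyperbolic splitting
\[T\TT^d=E^s_f\oplus\ker DH^s,\]
and $DH^s$ conjugates $Df|_{E^s_f}$ to $A|_{L^s}$. The negative Lyapunov exponents of every ergodic measure of $f$ are those of $A$.
\end{maintheorem}

\begin{rmk}
The condition on $A$ in Theorem \ref{thm-F} is necessary. Suppose it fails. Write $\RR^d=V_1\oplus V_2$, where the rational invariant subspace $V_1$ carries the unit eigenvalues and $V_2$ carries the others. Then $A|_{V_1}$ induces an Anosov automorphism of $\RR^d/(V_2+\ZZ^d)$. Perturb this automorphism so as to change its stable Jacobian at $0$, and take the product of its lift with $A|_{V_2}$. By structural stability, the resulting map of $\TT^d$ is conjugate to $A$, but it has different stable exponents.
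\end{rmk}

We do not know whether Theorems \ref{thm-E} and \ref{thm-F} have the following common extension when $d\geqslant3$.

\begin{qst}
Is $H^s$ smooth for every $C^\infty$ endomorphism semi-conjugate to a totally non-invertible $A$?
\end{qst}

\subsection{Comparison to earlier work}

Smoothness of a conjugacy along stable leaves was discovered for Anosov endomorphisms by An, Gan, Gu and Shi \cite{AGGS23}. They treated one-dimensional stable bundles and, locally, real simple stable spectrum. Gu and Shi \cite{GS22} considered pairs of Anosov maps, and Gu and Li \cite{GL24} considered nilmanifolds. Recently Gu and Xia \cite{GX26} extended their $cu$-DA theorem to nonlinear Anosov factors, with an appendix on the $sc$-DA case. We only consider linear factors. In all these works $f$ is assumed to be Anosov or partially hyperbolic. The analogous results for diffeomorphisms of $\TT^3$ are in \cite{GS20,HS21}.

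As in \cite{AGGS23,GX23}, the source of rigidity is the density of preimages. We use it through the group of deck transformations of all iterates of $f$. For Theorem \ref{thm-E}, we first show that $H^s$ is affine along Pesin stable manifolds. This follows the approach of Kalinin and Katok \cite{KK07} to higher rank abelian actions, with the deck group in place of a second generator. We then pass to every point by choosing typical negative orbits. Averaging over negative orbits was used to estimate exponents in \cite{ACS22}. The final gain of regularity is in the spirit of Journ\'e's lemma \cite{J88}.

For Theorem \ref{thm-F}, we combine composition estimates of Moser's type \cite{Mo66} with the classical device of recovering a conjugacy by averaging over a compact group, as in \cite{He79}.

\vspace{8pt}\noindent
\textbf{Organization of this paper.}
Section \ref{sec-pre} collects the tools. Sections \ref{sec-pesin} and \ref{sec-smooth} prove Theorem \ref{thm-E}. Theorem \ref{thm-A} and Corollary \ref{cor-B} are proved in Section \ref{sec-T2}, and Theorem \ref{thm-F} in Section \ref{sec-conj}. Section \ref{sec-C1} treats the $C^1$ case.

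\section{Preliminaries}\label{sec-pre}

Let $A$ be totally non-invertible and let $f$ be semi-conjugate to $A$. We choose lifts with $H\circ F=A\circ H$. Then $F$ is a diffeomorphism of $\RR^d$, and $F-A$ and $H-{\rm Id}$ are $\ZZ^d$-periodic. Periodic objects on $\RR^d$ are identified with objects on $\TT^d$. When $f$ is $C^r$, we fix $0<\alpha<\min\{1,r-1\}$. The positive constants $C,c$ may change from line to line.

\subsection{Deck transformations and balanced measures}

The group $\Gamma=\bigcup_{n\geqslant0}A^{-n}\ZZ^d$ is dense in $\RR^d$. Indeed, its annihilator $\bigcap_n(A^T)^n\ZZ^d$ is mapped onto itself by $A^T$, so it is trivial when no eigenvalue is a unit. For $\gamma\in A^{-n}\ZZ^d$ put
\[g_\gamma(x)=F^{-n}\big(F^n(x)+A^n\gamma\big).\]
This is independent of $n$ and defines an action of $\Gamma$ by diffeomorphisms. The subgroup $\ZZ^d$ acts by translations, and
\begin{equation}\label{eq-deck}
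H\circ g_\gamma=H+\gamma .
\end{equation}
Thus $G=\Gamma/\ZZ^d$ acts on $\TT^d$. It is the union of the deck groups of the coverings $f^n$.

A \emph{branch} is a sequence of maps $B_n(x)=F^{-1}(x+m_n)$, $n\geqslant1$, with $m_n\in\ZZ^d$. We write $B^n=B_n\circ\cdots\circ B_1$. Every negative orbit on $\TT^d$ is the projection of a sequence $(B^nx)$, and
\begin{equation}\label{eq-branch}
H^s(x)-H^s(y)=A^n\big(H^s(B^nx)-H^s(B^ny)\big).
\end{equation}

Let $P\varphi(x)=\frac1{|\det A|}\sum_{f(y)=x}\varphi(y)$. A probability measure $\mu$ is \emph{balanced} if $P^*\mu=\mu$. These measures form a compact set.

\begin{lem}\label{lem-bal}
The following hold.
\begin{enumerate}
\item The image under $h$ of a finite $G$-invariant measure is a multiple of $\Leb$.
\item A balanced measure is invariant under $f$ and $G$, and almost all of its ergodic components are balanced.
\item Every point has a negative orbit $(x_{-n})$ such that all accumulation points of $\frac1n\sum_{i=1}^n\delta_{x_{-i}}$ are balanced.
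\end{enumerate}
In particular, every non-empty compact set $K$ with $f^{-1}(K)\subset K$ carries an ergodic balanced measure.
\end{lem}

\begin{proof}
Item (1) follows from \eqref{eq-deck} and the density of $\Gamma$.

The invariance in (2) follows from $P(\varphi\circ f)=\varphi$ and from $P^n(\varphi\circ g)=P^n\varphi$ when $f^n\circ g=f^n$. If $Y=f^{-1}(Y)$, then $P(1_Y\varphi)=1_YP\varphi$. So $\varphi$ and $P\varphi$ have the same conditional expectation on invariant sets, which proves the rest of (2).

Item (3) is Breiman's argument \cite{Br60}. Choose each preimage uniformly at random. For continuous $\varphi$, the variables $\varphi(x_{-i-1})-P\varphi(x_{-i})$ are bounded martingale differences, so their averages tend to $0$ almost surely. Apply this to a countable dense set of functions.
\end{proof}

We also use a standard fact. Let $\varphi_n$ be the logarithm of the norm of the $n$-th iterate of a continuous invertible linear cocycle, or of the inverse of that iterate. The function $\varphi^*(\mu)=\inf_n\frac1n\int\varphi_n\,d\mu$ is upper semicontinuous and respects ergodic decompositions. For any points $y_n$,
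\begin{equation}\label{eq-subadd}
\limsup_{n\to\infty}\tfrac1n\varphi_n(y_n)\leqslant\varphi^*(\mu)
\end{equation}
for some accumulation point $\mu$ of $\frac1n\sum_{i<n}\delta_{f^i(y_n)}$. This follows from $\varphi_n\leqslant\frac1k\sum_{i<n}\varphi_k\circ f^i+C_k$.

\subsection{Pesin theory}

Let $f$ be $C^r$ and let $\mu$ be ergodic. Denote by $\Sigma^+(\mu)$ and $\Sigma^-(\mu)$ the sums of its positive and of its negative exponents. Ruelle's inequality \cite{Ru78} says $h_\mu(f)\leqslant\Sigma^+(\mu)$. Liu's inequality \cite{Liu03} bounds $h_\mu(f)+\Sigma^-(\mu)$ by the folding entropy, which is at most $\log|\det A|$. If $h_*\mu=\Leb$, then $h_\mu(f)\geqslant\log|\det(A|_{L^u})|$, and so
\begin{equation}\label{eq-ruelle}
\Sigma^+(\mu)>0\qquad\text{and}\qquad\Sigma^-(\mu)\leqslant\log|\det(A|_{L^s})|<0.
\end{equation}

For $x\in\RR^d$ let
\[W^s(x)=\big\{y\in\RR^d\ \big|\ \limsup\tfrac1n\log|F^ny-F^nx|<0\big\}.\]
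Clearly $H(W^s(x))\subset H(x)+L^s$. Let $(\hat f,\hat\mu)$ be the natural extension, with points $\hat x=(x_n)_{n\in\ZZ}$. For a partition $\cP$ write $\cP_a^b=\bigvee_{i=a}^b\hat f^{-i}\cP$.

\begin{prop}\label{prop-pesin}
Let $\mu$ have $m\geqslant1$ negative exponents. For almost every $x$, the set $W^s(x)$ is an injectively immersed $C^{1+\alpha}$ copy of $\RR^m$. Moreover:
\begin{enumerate}
\item If $m=1$, there are $C^{1+\alpha}$ parametrizations $\xi_x:\RR\to W^s(x)$, measurable in $x$ and commuting with integer translations, with $\xi_x(0)=x$ and $|\xi_x'(0)|=1$. The map $\xi_{Fx}^{-1}\circ F\circ\xi_x$ is linear, and $\xi_y^{-1}\circ\xi_x$ is affine for $y\in W^s(x)$.
\item If no exponent is zero, there is a countable partition $\cP$ of finite $\hat\mu$-entropy with the following property. If $\hat x,\hat y$ belong to a certain set of full measure and to the same atom of $\cP_0^\infty$, then $x_0,y_0$ have lifts on the same stable manifold.
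\item Let $f$ be $C^\infty$ and let $\BB$ be the closed unit ball of $\RR^m$. For almost every $x$ there are smooth embeddings $\xi_n:\BB\to W^s(F^nx)$, smooth maps $\phi_n:\BB\to\BB$ fixing $0$, and $\theta<1$, such that
\[F\circ\xi_n=\xi_{n+1}\circ\phi_n,\qquad\|D\phi_n\|\leqslant\theta\qquad(n\geqslant0).\]
The derivatives of $\xi_n$ and $\phi_n$ of each positive order are bounded uniformly in $n$. Also $\frac1n\log|\det D(\phi_{n-1}\circ\cdots\circ\phi_0)|\to\Sigma^-(\mu)$ on $\BB$.
\end{enumerate}
\end{prop}

These are standard consequences of the existence of Lyapunov charts, which for an endomorphism are indexed by $\hat x$; see \cite{Ru79,BP07,QXZ09}. Item (1) is the affine parameter of \cite[Section 3]{KK07}, given by the integral along the leaf
\[\xi_x^{-1}(y)=\int_x^y\lim_{n\to\infty}\frac{\|DF^n|_{T_zW^s(x)}\|}{\|DF^n|_{T_xW^s(x)}\|}\,dz.\]
Item (2) is Ma\~n\'e's partition \cite{Ma81}, \cite[Section 2.4]{LY85}. Its atoms are small in the coordinate $x_0$, and an orbit with the itinerary of $\hat x$ eventually stays in the charts along $\hat x$. Item (3) is the stable manifold theorem read in the charts, after each chart is rescaled by its tempered size.

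\subsection{Finite differences}

Let $\Delta_v\varphi(x)=\varphi(x+v)-\varphi(x)$. For $N\geqslant2$ put
\[\omega_N(\rho)=\sup\big\{|\Delta_v^NH^s(x)|\ \big|\ x\in\RR^d,\ |v|\leqslant\rho\big\}.\]
This depends only on the periodic part of $H^s$, so it is bounded. For non-integer $0<\nu<N$, the map $H^s$ is $C^\nu$ if and only if $\omega_N(\rho)=O(\rho^\nu)$, and the same holds locally \cite{Tr83}. We also need Marchaud's inequality \cite[Chapter 2]{DL93}:
\begin{equation}\label{eq-march}
\omega_N(\rho)\leqslant C_N\,\rho^N\int_\rho^\infty t^{-N-1}\omega_{2N}(t)\,dt.
\end{equation}

For the next lemma let $f$ be $C^r$ with $r<N$, and let $0<\eta\leqslant\alpha$. Suppose that $H^s$ is $C^\nu$ for a non-integer $\nu\in(0,r)$, and fix a non-integer $\nu'$ with
\begin{equation}\label{eq-nu}
\nu<\nu'\leqslant\min\big\{r,\ \nu+\eta\min\{\nu,1\}\big\}.
\end{equation}
Call a uniformly $\eta$-H\"older distribution $E$ on $\RR^d$ \emph{flat} if $|\Delta^N_vH^s(x)|\leqslant C|v|^{\nu'}$ for all $x$ and all $v\in E(x)$.

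\begin{lem}\label{lem-diff}
The following hold.
\begin{enumerate}
\item Let $\phi$ be a map into $\RR^d$ whose derivative has bounded $C^{r-1}$ norm. If $|v|\leqslant\rho$ and $w=D\phi(x)v+O(\rho^{1+\eta})$, then
\[\Delta_v^N(H^s\circ\phi)(x)=\Delta_w^NH^s(\phi(x))+O(\rho^{\nu'}).\]
\item Let $E$ be flat, $v\in E(x)$ and $|v|,|w|\leqslant\rho$. Then
\[|\Delta^{2N}_{v+w}H^s(x)|\leqslant C\rho^{\nu'}+C_N\,\omega_N(|w|),\]
where $C_N$ depends only on $N$. The last term can be omitted if $w\in E'(x)$ for a flat distribution $E'$.
\item Let $\kappa\geqslant1$ satisfy $\sum_n\kappa^{rn}\|A^n|_{L^s}\|<\infty$. A uniformly $\eta$-H\"older distribution $E$ is flat if every $x$ has a branch with $\|DB^n|_{E(x)}\|\leqslant C\kappa^n$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
The differences are bounded for the maps $\phi$ to which we apply (1), so only small $\rho$ matters.

(1) Let $T$ be the Taylor polynomial of $H^s$ at $\phi(x)$ of degree $\lfloor\nu\rfloor$. Then $\Delta_w^NT=0$ and $\Delta_v^N(T\circ\phi)(x)=O(\rho^r)$. For $0\leqslant i\leqslant N$, the points $\phi(x+iv)$ and $\phi(x)+iw$ lie within $O(\rho)$ of $\phi(x)$ and within $O(\rho^{1+\eta})$ of each other. So the values of $H^s-T$ at these two points differ by $O(\rho^{\nu-1}\rho^{1+\eta})$ if $\nu>1$, and by $O(\rho^{\nu(1+\eta)})$ if $\nu<1$.

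(2) We have $\Delta_{v+w}=\Delta_v+T_v\Delta_w$, where $T_v$ is translation, and these operators commute. Each term of the $2N$-th power contains $\Delta_v^N$ or $\Delta_w^N$, evaluated at points $y$ within $O(\rho)$ of $x$. The vector $v$ is within $O(\rho^{1+\eta})$ of $E(y)$. Hence $\Delta_v^NH^s(y)=O(\rho^{\nu'})$ by (1) with $\phi={\rm Id}$. The same applies to $w$ if $w\in E'(x)$.

(3) Put $v_n=DB^n(x)v$. By \eqref{eq-branch} and (1),
\[\Delta^N_{v_n}H^s(B^nx)=A\,\Delta^N_{v_{n+1}}H^s(B^{n+1}x)+O(|v_n|^{\nu'}).\]
Since $\omega_N$ is bounded, iteration gives $|\Delta^N_vH^s(x)|\leqslant C\sum_n\|A^n|_{L^s}\|\,|v_n|^{\nu'}\leqslant C|v|^{\nu'}$.
\end{proof}

\section{Rigidity along Pesin stable manifolds}\label{sec-pesin}

In this section and the next we work under the assumptions of Theorem \ref{thm-E}. We identify $L^s$ with $\RR$ and put $\lambda=|\lambda_s|$. By Lemma \ref{lem-bal} and \eqref{eq-ruelle}, each ergodic balanced measure has one negative exponent and $d-1$ positive ones.

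\begin{prop}\label{prop-affine}
Let $\mu$ be ergodic and balanced. For almost every $x$, the function
\[\Phi_x(t)=H^s(\xi_x(t))-H^s(x)\]
is linear and non-zero. The negative exponent of $\mu$ is $\log\lambda$.
\end{prop}

\begin{proof}
We work on an invariant set of full measure, which we may take to be $G$-invariant. By Proposition \ref{prop-pesin}(1), $\Phi_{Fx}$ agrees with $\lambda_s\Phi_x$ up to a linear change of variable. Likewise $\Phi_{g_\gamma x}$ agrees with $\Phi_x$ up to a linear change of variable.

Continuous functions $\Phi$ with $\Phi(0)=0$ have a complete Borel invariant under such changes. Indeed, for $\Phi\neq0$ take the least positive integer $j$ with $\sup|\Phi|>1/j$, and let $t_0=\min\{|t|:|\Phi(t)|=1/j\}$. The invariant is the unordered pair $\{\Phi(t_0\,\cdot),\Phi(-t_0\,\cdot)\}$. Let $\Theta(x)$ be the invariant of $\Phi_x$, and let $\cT$ be the $\sigma$-algebra generated by $\hat x\mapsto\Theta(x_0)$. It has two properties.
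\begin{itemize}
\item $\cT$ is $\hat f$-invariant, since $\Theta(x)$ and $\Theta(fx)$ determine each other.
\item $\cT$ is independent of $h(x_0)$. Indeed, $\Theta$ is $G$-invariant, so Lemma \ref{lem-bal}(1) applies to the restriction of $\mu$ to any set $\Theta^{-1}(Y)$.
\end{itemize}

Suppose that the first assertion fails. By ergodicity, almost no $\Phi_x$ is a non-zero linear function.

\begin{claim}\label{claim-same}
For $x,y$ in a set of full measure, if $y\in W^s(x)$ and $\Theta(y)=\Theta(x)$, then $H(y)=H(x)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-same}]
The set $Z_x=\{b\in\RR\ |\ \Phi_x(\cdot+b)=\Phi_x+\Phi_x(b)\}$ is a closed subgroup of $\RR$ on which $\Phi_x$ is additive. If $Z_x=\RR$, then $\Phi_x$ is linear, hence zero. Otherwise $Z_x$ is cyclic. In both cases $\Phi_x(Z_x)=c(x)\ZZ$ with $c(x)\geqslant0$. The function $c$ is measurable and satisfies $c\circ f=\lambda c$. By recurrence it vanishes almost everywhere.

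Now let $y=\xi_x(b)$ and $\Theta(y)=\Theta(x)$. There is $a\neq0$ such that
\[\Phi_x(at+b)=\Phi_x(t)+\Phi_x(b)\qquad\text{for all }t.\]
If $a\neq1$, evaluation at the fixed point of $t\mapsto at+b$ gives $\Phi_x(b)=0$. If $a=1$, then $b\in Z_x$ and again $\Phi_x(b)=0$. Since $H(y)-H(x)\in L^s$, the claim follows.
\end{proof}

Let $\cQ$ be the pull-back of a finite partition of $\TT^d$ under $\hat x\mapsto h(x_0)$. Take $\cP$ as in Proposition \ref{prop-pesin}(2), refining $\cQ$. By the claim, $h(x_0)$ is measurable with respect to $\cP_0^\infty\vee\cT$, modulo null sets. Hence $h(x_n)$ is measurable with respect to $\cP_n^\infty\vee\cT$. Given $h(x_n)$, there are $|\det A|^n$ possibilities for $h(x_0)$, and $h(x_0)$ determines the atom of $\cQ_0^{n-1}$. Writing $\Ent$ for entropy with respect to $\hat\mu$, we get
\[\Ent(\cQ_0^{n-1}\,|\,\cP_n^\infty\vee\cT)\leqslant n\log|\det A|.\]
Let $\mathsf h=\Ent(\cP\,|\,\cP_1^\infty\vee\cT)=\lim\frac1n\Ent(\cP_0^{n-1}\,|\,\cT)<\infty$. The two properties of $\cT$ give
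\begin{align*}
n\mathsf h=\Ent(\cP_0^{n-1}\,|\,\cP_n^\infty\vee\cT)
&\leqslant n\log|\det A|+\Ent(\cP_0^{n-1}\,|\,\cQ_0^{n-1}\vee\cT)\\
&=n\log|\det A|+\Ent(\cP_0^{n-1}\,|\,\cT)-\Ent(\cQ_0^{n-1}).
\end{align*}
Divide by $n$, let $n\to\infty$, and take the supremum over $\cQ$. We obtain $h_{\Leb}(A)\leqslant\log|\det A|$. This is false, because $h_{\Leb}(A)=\log|\det A|-\log\lambda$.

Thus $\Phi_x(t)=a(x)t$ with $a(x)\neq0$ almost everywhere. Then
\[|a(fx)|\cdot\|DF|_{T_xW^s(x)}\|=\lambda|a(x)|,\]
and recurrence shows that the negative exponent is $\log\lambda$.
\end{proof}

\section{Smoothness of the stable component}\label{sec-smooth}

\subsection{Good branches}

By Proposition \ref{prop-affine}, for every balanced measure the growth rate of $\|(Df^n)^{-1}\|$ is $-\log\lambda$. The growth rate of $\|{\wedge^2}(Df^n)^{-1}\|$ is strictly smaller. By upper semicontinuity, we can fix $\tau\in(0,1)$ such that the second rate is less than $\log(\tau/\lambda)$ for all balanced measures. Given $\e>0$, put
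\[\kappa_n=\tau^{-\e n}.\]

\begin{lem}\label{lem-good}
For each $\e>0$ there are $C,c,\delta>0$ such that every $z\in\RR^d$ has a branch, called good, with the following properties. If $\|M_i-DB_i(B^{i-1}z)\|\leqslant\delta$ for all $i$, then
\begin{equation}\label{eq-good}
\|M_n\cdots M_{j+1}\|\leqslant C\kappa_{n-j}\lambda^{j-n},\qquad
\|{\wedge^2}(M_n\cdots M_{j+1})\|\leqslant C(\tau/\lambda)^{n-j}.
\end{equation}
If $\kappa_n\lambda^{-n}|v|\leqslant c$, then
\begin{equation}\label{eq-lin}
|B^n(z+v)-B^nz-DB^n(z)v|\leqslant C(\kappa_n\lambda^{-n}|v|)^{1+\alpha}.
\end{equation}
Consequently $H^s$ is $\beta$-H\"older for every $\beta<1$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-bal}(3) and \eqref{eq-subadd}, every $z$ has a finite branch, of some length $k\geqslant1$, with
\[\|DB^k(z)\|<\kappa_k\lambda^{-k}\qquad\text{and}\qquad\|{\wedge^2}DB^k(z)\|<(\tau/\lambda)^k.\]
These conditions are open. By compactness of $\TT^d$, the lengths can be taken bounded, and the inequalities persist under $\delta$-perturbations of the factors for a uniform $\delta$. Concatenating such blocks gives \eqref{eq-good}.

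Let $\kappa_n\lambda^{-n}|v|\leqslant c$ and $y_j=B^j(z+v)-B^jz$. Then $y_j=M_jy_{j-1}$, where $M_j$ is the average of $DB_j$ over a segment of length $|y_{j-1}|$. If $c$ is small, induction gives $|y_j|\leqslant C\kappa_j\lambda^{-j}|v|$ for $j\leqslant n$. The left side of \eqref{eq-lin} is at most $C\sum_{j<n}\kappa_{n-j}\lambda^{j-n}|y_j|^{1+\alpha}$, and summing this geometric series proves \eqref{eq-lin}.

Finally, take the largest $n$ with $\kappa_n\lambda^{-n}|v|\leqslant c$. Then $|H^s(z+v)-H^s(z)|\leqslant C\lambda^n$ by \eqref{eq-branch}. This gives a H\"older exponent which tends to $1$ as $\e\to0$.
\end{proof}

\subsection{From one curve to a neighborhood}

\begin{prop}\label{prop-local}
There is $\eta\in(0,\alpha]$ with the following property. If $\sigma$ is a $C^{1+\alpha}$ curve with $H^s(\sigma(t))=H^s(\sigma(0))+t$, then $H^s$ is a $C^{1+\eta}$ submersion near $\sigma(0)$.
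\end{prop}

\begin{proof}
Fix $\e=\alpha/200$ and $\beta=(1+\alpha/2)/(1+\alpha)$. Let $p$ be close to $\sigma(0)$, and let $z$ be the point of the curve with $H^s(z)=H^s(p)$. Then $|p-z|$ is small. Shift the parameter so that $z=\sigma(0)$. All constants below are independent of $p$. Take a good branch of $z$ and put
\[z_n=B^nz,\qquad p_n=B^np,\qquad\sigma_n(t)=B^n\sigma(\lambda_s^nt),\qquad e_n=\sigma_n'(0).\]
By \eqref{eq-branch}, $H^s(p_n)=H^s(z_n)$ and $H^s(\sigma_n(t))=H^s(z_n)+t$. By Lemma \ref{lem-good}, $|e_n|\leqslant C\kappa_n$ and
\begin{equation}\label{eq-sigma}
|\sigma_n(t)-z_n-te_n|\leqslant C(\kappa_n|t|)^{1+\alpha}\qquad\text{if }\kappa_n|t|\leqslant c.
\end{equation}
Since $H^s$ is $\beta$-H\"older, $H^s(z_n+te_n)-H^s(z_n)=t+O((\kappa_n|t|)^{1+\alpha/2})$. Hence
\begin{equation}\label{eq-nondeg}
|H^s(z_n+te_n)-H^s(z_n)|\geqslant|t|/2\qquad\text{if }|t|\leqslant t_n:=c\,\kappa_n^{-1-2/\alpha}.
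\end{equation}
In particular $t_n\leqslant C(t_n|e_n|)^\beta$. As $(1+2/\alpha)(1/\beta-1)=1$, this gives
\begin{equation}\label{eq-en}
c\,\kappa_n^{-1}\leqslant|e_n|\leqslant C\kappa_n.
\end{equation}

\begin{claim}\label{claim-close}
If $\rho$ is small and $|p-z|\leqslant\rho^2$, then $|p_n-z_n|\leqslant\rho_n:=\rho\,\tau^{n/3}$ for all $n$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-close}]
Let $y_j=p_j-z_j$, and assume the bound for $j<n$. We have
\[e_{j+1}\wedge y_{j+1}=\lambda_s\big({\wedge^2}DB_{j+1}(z_j)\big)(e_j\wedge y_j)+O(\kappa_j\rho_j^{1+\alpha}).\]
So \eqref{eq-good} yields
\[|e_n\wedge y_n|\leqslant C\tau^n\rho^2+C\sum_{j<n}\tau^{n-j}\kappa_j\rho_j^{1+\alpha}\leqslant C\kappa_n\rho_n^{1+\alpha}.\]
Write $y_n=te_n+w$ with $w\perp e_n$. By \eqref{eq-en}, $|w|\leqslant C\kappa_n^2\rho_n^{1+\alpha}$. Since $|y_n|\leqslant C|y_{n-1}|$, we also have $|t|\leqslant C\kappa_n\rho_n$. This is at most $t_n$ for small $\rho$, because $\e(2+2/\alpha)<1/3$. Now \eqref{eq-nondeg} and $H^s(z_n)=H^s(p_n)$ give
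\[|t|/2\leqslant|H^s(z_n+te_n)-H^s(p_n)|\leqslant C|w|^\beta.\]
Therefore $|y_n|\leqslant C\kappa_n|w|^\beta\leqslant C\kappa_n^3\rho_n^{1+\alpha/2}$. This is at most $\rho_n$ for small $\rho$, because $3\e<\alpha/6$.
\end{proof}

Fix a small $\rho$. By the claim, \eqref{eq-good} holds at $p$ for the same branch, with $\delta/2$ in place of $\delta$. Hence so does \eqref{eq-lin}.

Put $\ell_n=\tau^{n/6}$, so that $\rho_n\leqslant\ell_n^2$. Given a small $v\neq0$, let $n$ be the largest integer with $|v|\leqslant\lambda^n\ell_n$. For $j\leqslant n$, the vectors $v_j=DB^j(p)v$ satisfy
\[|v_j|\leqslant C\kappa_n\ell_n\qquad\text{and}\qquad v_{j+1}=DB_{j+1}(z_j)v_j+O(\rho_j^\alpha|v_j|).\]
As in the proof of the claim,
\[|e_n\wedge v_n|\leqslant C\tau^n|v|+C\sum_{j<n}\tau^{n-j}\kappa_j\rho_j^\alpha\kappa_n\ell_n\leqslant C\kappa_n^2\ell_n^{1+\alpha}.\]
Thus $v_n=te_n+O(\kappa_n^3\ell_n^{1+\alpha})$ with $|t|\leqslant C\kappa_n^2\ell_n$. Combining \eqref{eq-lin} at $p$, the claim and \eqref{eq-sigma}, we get
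\[B^n(p+iv)=\sigma_n(it)+O(\kappa_n^6\ell_n^{1+\alpha}),\qquad i=0,1,2.\]
The function $H^s\circ\sigma_n$ is affine, and $\kappa_n^6\leqslant\ell_n^{-\alpha/4}$. So \eqref{eq-branch} and the $\beta$-H\"older continuity give
\[|\Delta_v^2H^s(p)|\leqslant C\lambda^n\kappa_n^6\ell_n^{1+\alpha/2}\leqslant C\lambda^n\ell_n^{1+\alpha/4}\leqslant C|v|^{1+\eta},
\qquad\eta=\frac{\alpha\log\ell_1}{4\log(\lambda\ell_1)}.\]
This holds uniformly for $p$ in an open set, so $H^s$ is $C^{1+\eta}$ there. Its derivative along $\sigma$ is non-zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm-E}}

Let $U$ be the set of points near which $H^s$ is a $C^{1+\eta}$ submersion. It is open, periodic, and satisfies $F(U)=U$. By Propositions \ref{prop-affine} and \ref{prop-local}, it has full measure for every ergodic balanced measure. By Lemma \ref{lem-bal}, its complement is empty.

So $E=\ker DH^s$ is an invariant $\eta$-H\"older hyperplane field, and $c\leqslant\|DH^s\|\leqslant C$. By \eqref{eq-branch}, $DB^n$ expands the quotient by $E$ by at least $c\lambda^{-n}$. The second bound in \eqref{eq-good} then gives $\|DB^n|_E\|\leqslant C\tau^n$ along good branches.

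We now raise the regularity, and we may assume $r<\infty$. Suppose that $H^s$ is $C^\nu$ for a non-integer $\nu\in(1,r)$. Take $N>r$ and $\nu'$ as in \eqref{eq-nu}. By Lemma \ref{lem-diff}(3), $E$ is flat.

For any vector $v$, the component of $DF^nv$ orthogonal to $E$ has length at most $C_0\lambda^n|v|$. Apply Lemma \ref{lem-diff}(1), with $2N$ in place of $N$, to $H^s=\lambda_s^{-n}H^s\circ F^n$. Then Lemma \ref{lem-diff}(2) gives
\[\omega_{2N}(\rho)\leqslant C_N\lambda^{-n}\omega_N(C_0\lambda^n\rho)+C(n)\rho^{\nu'}\qquad\text{for all }\rho>0.\]
For $\e>0$, let $W(\rho)=\rho^{\nu'}+\e\rho^\nu$ and $M=\sup_\rho\omega_N(\rho)/W(\rho)$. This supremum is finite. If $C_0\lambda^n\leqslant1$, then $W(C_0\lambda^n\rho)\leqslant(C_0\lambda^n)^\nu W(\rho)$. So \eqref{eq-march} yields
\[M\leqslant C_1\lambda^{n(\nu-1)}M+C_1C(n),\]
with $C_1$ independent of $n$ and $\e$. Choose $n$ so large that $C_1\lambda^{n(\nu-1)}\leqslant1/2$. Then $M$ is bounded independently of $\e$. Letting $\e\to0$ shows that $H^s$ is $C^{\nu'}$. After finitely many steps, $H^s$ is $C^r$.

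For $d=2$ the assumption on exponents follows from \eqref{eq-ruelle}. It is clear if $f$ has an unstable cone-field of dimension $d-1$. In that case $F$ has a dominated splitting $E^c\oplus E^u$, and $DH^s=\lambda_s^nDH^s\circ DF^{-n}$ vanishes on $E^u$. Hence $E^u=E$ is periodic and $\|DF^n|_{E^c}\|\leqslant C\lambda^n$. So $f$ is special and Anosov.\qed

\section{Endomorphisms of the 2-torus}\label{sec-T2}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Assume (1). By Theorem \ref{thm-E}, $H^s$ is a $C^r$ submersion. We claim that $H^s=\pi^s\circ\Psi$ for a $C^r$ diffeomorphism $\Psi$ of $\RR^2$ commuting with integer translations.

Let $S$ be a mollification of $H^s$ so close to it that both functions have positive derivative along $\nabla S$. Send $x$ to the point of its $\nabla S$-orbit at which $S=H^s(x)$. This is a $C^r$ diffeomorphism commuting with integer translations, so it suffices to prove the claim for $S$. The smooth closed form $dS$ on $\TT^2$ has no zeros. By Calabi's theorem \cite{Ca69}, it is harmonic for some metric. By uniformization, some diffeomorphism carries it to a constant form. After composing with a linear automorphism, this diffeomorphism is homotopic to the identity. The constant form is then $d\pi^s$, since it is cohomologous to $dS$. A translation completes the proof of the claim.

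The map $\tilde F=\Psi\circ F\circ\Psi^{-1}$ satisfies $\pi^s\circ\tilde F=\pi^s\circ A$. So $\tilde F-A$ is periodic with values in $L^u$, which is (3). It is clear that (3) implies (2).

Assume (2). There is a continuous map $H$ at bounded distance from the identity with $H\circ F=A\circ H$ \cite[Theorem 8.2.1]{AH94}. Its components are
\[H^s=\lim A^n\pi^sF^{-n}\qquad\text{and}\qquad\pi^uH=\lim A^{-n}\pi^uF^n.\]
The second commutes with integer translations. We must show that the first does too.

Each lifted leaf is a properly embedded line which separates $\{\pi^s\ll0\}$ from $\{\pi^s\gg0\}$. So the leaves are totally ordered, and $F^2$ and the integer translations preserve the order. Write $x\preceq y$ for the induced relation on points. If $x\preceq y$, then $\pi^sx\leqslant\pi^sy+C$. Applying this to the images under $F^{-2n}$ gives $H^s(x)\leqslant H^s(y)$.

If $m\in\ZZ^2$ and $\pi^sm>0$, then $x\preceq x+m$, since otherwise $x+jm\preceq x$ for all $j\geqslant1$. Hence $H^s(x+m)-H^s(x)$ is a non-decreasing function of $\pi^sm$. For $m\in A^n\ZZ^2$ it equals
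\[\lambda_s^n\big(H^s(F^{-n}x+A^{-n}m)-H^s(F^{-n}x)\big)=\pi^sm+O(\lambda^n),\]
as observed in \cite{AGGS23}. The set $\pi^s(A^n\ZZ^2)$ is dense in $\RR$ for every $n$. By monotonicity, $H^s(x+m)-H^s(x)=\pi^sm$ for all $m\in\ZZ^2$. This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-B}]
We may assume that $f$ is in normal form and $H^s=\pi^s$. In a basis adapted to $L^u\oplus L^s$,
\[Df=\begin{pmatrix}a&b\\0&\lambda_s\end{pmatrix}.\]
This proves (1). Put $a_n=\prod_{i<n}a\circ f^i$.

(2) An ergodic measure with only negative exponents is carried by a periodic sink \cite[Section 6]{Ru79}. If there is no sink, then $\int\log|a|\,d\mu\geqslant0$ for all invariant $\mu$. By \eqref{eq-subadd}, $|a_n|\geqslant c\lambda^{n/2}$. So the series
\[\zeta=-\sum_{n\geqslant0}\lambda_s^n\,\frac{b\circ f^n}{a_{n+1}}\]
converges uniformly, and $Df(\zeta,1)=\lambda_s(\zeta\circ f,1)$. This vector field spans a contracted bundle, which is dominated by the invariant bundle $L^u$.

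(3) A map conjugate to $A$ is transitive. Conversely, a transitive $f$ has no sink, so it has a stable foliation by (2). Suppose that $H(x)=H(y)$ with $x\neq y$. Then the segment $[x,y]$ is parallel to $L^u$. The function $\pi^uH=\lim A^{-n}\pi^uF^n$ is monotone on it, hence constant. It is therefore constant on the stable leaves through the segment. So $h$ maps a non-empty open set $V$ into one stable leaf of $A$. A dense orbit visits $V$ twice, so this leaf is periodic. The image of the dense orbit then converges to a periodic orbit, although it is dense. This is a contradiction.

(4) The Jacobian of $f$ with respect to the invariant volume is at least $1$. So $|\det Df^n|\geqslant c$ and $|a_n|\geqslant c\lambda^{-n}$. Thus $L^u$ is expanded, and the series in (2) gives the stable bundle.

(5) The set where $E^s_f=L^u$ is compact and completely invariant. If it were non-empty, it would carry an ergodic balanced measure with two negative exponents, contrary to \eqref{eq-ruelle}. So the stable leaves, which are $C^r$, are uniformly transverse to $L^u$. Along each of them $\pi^uH$ is constant and $H^s=\pi^s$ is a $C^r$ diffeomorphism onto $L^s$.
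\end{proof}

\section{Topological conjugacy in arbitrary dimension}\label{sec-conj}

We work under the assumptions of Theorem \ref{thm-F}, and put $k=\dim L^s$. The action of $\Gamma$ extends to the uniformly equicontinuous action
\[g_t(x)=H^{-1}(H(x)+t),\qquad t\in\RR^d,\]
which satisfies $F\circ g_t=g_{At}\circ F$. Since $H^{-1}-{\rm Id}$ is periodic,
\begin{equation}\label{eq-average}
\int_{[0,1]^d}\big(g_t(x)-t\big)\,dt=H(x)+{\rm const}.
\end{equation}
Let $\mu=(h^{-1})_*\Leb$. By \eqref{eq-ruelle}, it has $m\geqslant1$ negative exponents. Fix $\xi_n$, $\phi_n$ and $\theta$ as in Proposition \ref{prop-pesin}(3).

\begin{lem}\label{lem-tame}
The maps $g_t\circ\xi_n$ are smooth. Their derivatives of each positive order are bounded uniformly in $t\in\RR^d$ and $n\geqslant0$.
\end{lem}

\begin{proof}
Let $L=\sup\|DF^{-1}\|+1$, and take any $q\geqslant2$ with $2L\theta^q\leqslant1/2$. If a smooth map $\zeta:\BB\to\RR^d$ has image of diameter at most $\delta\leqslant1$, the interpolation inequalities give
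\[\|D^i\zeta\|\leqslant C_q\,\delta^{1-i/q}\big(\delta+\|D^q\zeta\|\big)^{i/q},\qquad1\leqslant i\leqslant q.\]
Apart from $DF^{-1}\cdot D^q\zeta$, the terms of $D^q(F^{-1}\circ\zeta)$ have the form $D^jF^{-1}(D^{i_1}\zeta,\dots,D^{i_j}\zeta)$ with $j\geqslant2$ and $i_1+\dots+i_j=q$. Each is at most $C_q\delta(\delta+\|D^q\zeta\|)$. So for $\delta=\delta(q)$ small enough,
\[\|D^q(F^{-1}\circ\zeta)\|\leqslant L\|D^q\zeta\|+1.\]
Interpolation also gives
\[\|D^q(\zeta\circ\phi_n)\|\leqslant\theta^q\|D^q\zeta\|+C_q\sum_{1\leqslant i<q}\|D^i\zeta\|\leqslant2\theta^q\|D^q\zeta\|+C_q.\]
Together these yield
\begin{equation}\label{eq-tame}
\|D^q(F^{-1}\circ\zeta\circ\phi_n)\|\leqslant\tfrac12\|D^q\zeta\|+C_q.
\end{equation}

By equicontinuity, there is $\rho=\rho(q)$ such that all the sets $g_t\xi_n(\rho\BB)$ have diameter at most $\delta$. The ball $\rho\BB$ is mapped into itself by each $\phi_n$. After rescaling, \eqref{eq-tame} holds on $\rho\BB$ with another constant $C_q$.

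Let $t\in\Gamma$ and $\zeta_j=g_{A^jt}\circ\xi_{n+j}$. These maps are smooth, and $\zeta_j=F^{-1}\circ\zeta_{j+1}\circ\phi_{n+j}$. For large $j$ we have $A^jt\in\ZZ^d$, so $\zeta_j$ is a translate of $\xi_{n+j}$. Backward induction with \eqref{eq-tame} bounds $D^q(g_t\circ\xi_n)$ on $\rho\BB$, independently of $t$ and $n$. Interpolation bounds the lower derivatives. A fixed number of the maps $\phi_j$ sends $\BB$ into $\rho\BB$, so the same recursion extends these bounds to $\BB$. Since $\Gamma$ is dense and $q$ is arbitrarily large, the lemma follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{lem}\label{lem-leaves}
The maps $\sigma_p(v)=g_v(p)$, $v\in L^s$, are smooth on a fixed neighborhood of $0$, with bounds uniform in $p$. The derivative $X(p)=D\sigma_p(0)$ is injective and depends continuously on $p$.
\end{lem}

\begin{proof}
By \eqref{eq-average} and Lemma \ref{lem-tame}, the maps $Y_n=H\circ\xi_n$ are smooth, with derivatives bounded uniformly in $n$. Each takes values in a translate of $L^s$. As $Y_0$ is injective, the constant rank theorem shows that it has rank $m$ at some interior point $b$. In particular $m\leqslant k$.

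Let $\chi_1\leqslant\dots\leqslant\chi_k<0$ be the stable exponents of $A$. Compare $m$-dimensional Jacobians at $b$ in the identity
\[A^n\circ Y_0=Y_n\circ\phi_{n-1}\circ\cdots\circ\phi_0.\]
This gives $\chi_1+\dots+\chi_m\leqslant\Sigma^-(\mu)$. By \eqref{eq-ruelle}, $\Sigma^-(\mu)\leqslant\chi_1+\dots+\chi_k$. Hence $m=k$.

So there is a smooth map $\psi$, defined near $0\in L^s$, with $Y_0(\psi(v))=Y_0(b)+v$. For any $p$ and $t=H(p)-Y_0(b)$, we have $\sigma_p=g_t\circ\xi_0\circ\psi$. Lemma \ref{lem-tame} gives the uniform smoothness, and hence the continuity of $X$.

The set where $X$ is injective is open and contains $\xi_0(b)$. It is $\Gamma$-invariant, because $g_\gamma\circ\sigma_p=\sigma_{g_\gamma p}$. Every $\Gamma$-orbit is dense, so this set is $\RR^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-F}]
We have $DF(p)X(p)=X(Fp)A$. So the image $E^s_f$ of $X$ is a continuous periodic bundle on which $Df$ is conjugate to $A|_{L^s}$.

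For any ergodic measure, $H$ maps a Pesin stable manifold continuously and injectively into a $k$-dimensional affine space. So the measure has at most $k$ negative exponents, and all its exponents on $T\TT^d/E^s_f$ are non-negative. By \eqref{eq-subadd}, for every $\kappa>1$ the norm of $DF^{-n}$ on this quotient is at most $C_\kappa\kappa^n$.

The graph transform along negative $F$-orbits now gives a $DF$-invariant complement $E$ of $E^s_f$ on $\RR^d$. It is uniformly transverse to $E^s_f$ and satisfies $\|DF^{-n}|_E\|\leqslant C_\kappa\kappa^n$. The splitting is dominated and $F^{\pm1}$ have bounded derivatives, so both bundles are uniformly $\eta$-H\"older for some $\eta>0$ (see \cite{BP07}).

The map $H^s$ is H\"older, since $|H^s(x)-H^s(y)|\leqslant C\|A^n|_{L^s}\|(1+L^n|x-y|)$ for all $n$. Fix a finite $r$ and $N>r$. Suppose that $H^s$ is $C^\nu$, and take $\nu'$ as in \eqref{eq-nu}. The bundle $E$ is flat by Lemma \ref{lem-diff}(3). The bundle $E^s_f$ is flat by Lemma \ref{lem-diff}(1) with $\phi=\sigma_p$, because $H^s(\sigma_p(v))=H^s(p)+v$. By Lemma \ref{lem-diff}(2), $\omega_{2N}(\rho)=O(\rho^{\nu'})$, so $H^s$ is $C^{\nu'}$. Iterating, and then letting $r$ grow, we find that $H^s$ is $C^\infty$.

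Finally, $DH^s\circ X={\rm Id}$, and $DH^s=A^nDH^s\circ DF^{-n}$ vanishes on $E$. So $H^s$ is a submersion, and $E=\ker DH^s$ descends to $\TT^d$.
\end{proof}

\section{The \texorpdfstring{$C^1$}{C1} case}\label{sec-C1}

\begin{proof}[Proof of Theorem \ref{thm-C}]
We use the following facts from \cite[Section 2]{GX23}. The map $H$ sends each stable leaf homeomorphically onto a stable line. It induces a bijection from center leaves to unstable lines, and its fibers are points or center arcs.

Thus each unstable line contains only countably many points with a non-trivial fiber. By Fubini's theorem and Lemma \ref{lem-bal}, there is exactly one balanced measure $\mu$. Put $\chi=\int\log\|Df|_{E^s_f}\|\,d\mu<0$.

Fix $\e>0$. We use Lemma \ref{lem-bal}(3) and concatenate blocks as in Lemma \ref{lem-good}. This gives $C,\delta>0$ such that every short stable arc $I$ has a branch with
\[C^{-1}e^{-n(\chi+\e)}\leqslant|B^nI|/|I|\leqslant Ce^{-n(\chi-\e)}\]
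up to the first time $n$ at which $|B^nI|\geqslant\delta$. At that time $|H^s(B^nI)|$ is bounded above and away from zero, by compactness. Also $|H^s(I)|=\lambda^n|H^s(B^nI)|$. As $\e$ is arbitrary,
\[\frac{\log|H^s(I)|}{\log|I|}\to b:=\frac{\log\lambda}{\chi}\qquad\text{uniformly as }|I|\to0.\]

Cut a fixed stable arc into $j$ equal parts. Since $H^s$ is monotone on it, its image has length $j^{1-b+o(1)}$. Hence $b=1$.

Now let $I$ be a stable arc of unit length through any point $x$. From $|H^s(F^nI)|=\lambda^n|H^s(I)|$ we get $\frac1n\log|F^nI|\to\log\lambda$ uniformly. The theorem follows from the uniform continuity of $\log\|Df|_{E^s_f}\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-D}]
Let $v^s,v^u$ be unit eigenvectors, with directional derivatives $\partial_s,\partial_u$. For $n\geqslant1$ and a non-zero integer linear form $\ell$, put
\[\psi(x)=-\frac1{2n}\sum_{i=0}^{n-1}\frac{\sin(2\pi\ell(A^ix))}{2\pi\lambda_s^i\,\ell(v^s)}.\]
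Then $|\partial_s\psi|\leqslant1/2$, $\partial_s\psi(0)=-1/2$ and $|(\partial_s\psi)\circ A-\partial_s\psi|\leqslant1/n$. For fixed $n$, let $|\ell(v^s)|\to\infty$ with $\ell(v^u)$ bounded. Then $\psi$ and $\partial_u\psi$ tend to $0$ uniformly.

The map $k(x)=x+\psi(x)v^s$ is a diffeomorphism of $\TT^2$. It fixes $0$ and preserves the line $L^s$, along which its derivative at $0$ is $1/2$. In the basis $(v^s,v^u)$,
\[Dk=\begin{pmatrix}1+\partial_s\psi&\partial_u\psi\\0&1\end{pmatrix},\qquad
Dk(Ax)\,A\,Dk(x)^{-1}=A+O\big(1/n+\|\partial_u\psi\|_{C^0}\big).\]
So we can make $k$ arbitrarily $C^0$-close to the identity while $k\circ A\circ k^{-1}$ is arbitrarily $C^1$-close to $A$.

Choose such maps $k_1,k_2,\dots$ inductively, and put $K_j=k_1\circ\cdots\circ k_j$. Once $K_j$ is chosen, fix $t_j\in(0,1/j)$ with $|K_j(t_jv^s)|<2^{1-j}t_j$. Take each new map so that the earlier inequalities persist, the maps $K_j^{\pm1}$ converge uniformly, and $K_j\circ A\circ K_j^{-1}$ converges in $C^1$ to a map $f$ close to $A$.

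Then $f$ is Anosov, and $h=K^{-1}$ conjugates it to $A$, where $K=\lim K_j$. The points $K(t_jv^s)$ lie on the stable leaf $L^s$, within $2^{1-j}t_j$ of the origin. Their images under $H^s$ are $t_jv^s$. So $H^s$ is not Lipschitz along this leaf.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGGS23} J. An, S. Gan, R. Gu and Y. Shi, Rigidity of stable Lyapunov exponents and integrability for Anosov maps, \emph{Comm. Math. Phys.} 402 (2023), 2831--2877.

\bibitem{ACS22} M. Andersson, P. D. Carrasco and R. Saghin, Non-uniformly hyperbolic endomorphisms, arXiv:2206.08295.

\bibitem{AH94} N. Aoki and K. Hiraide, \emph{Topological Theory of Dynamical Systems}, North-Holland, 1994.

\bibitem{BP07} L. Barreira and Ya. Pesin, \emph{Nonuniform Hyperbolicity}, Cambridge University Press, 2007.

\bibitem{Br60} L. Breiman, The strong law of large numbers for a class of Markov chains, \emph{Ann. Math. Statist.} 31 (1960), 801--803.

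\bibitem{Ca69} E. Calabi, An intrinsic characterization of harmonic one-forms, in \emph{Global Analysis (Papers in Honor of K. Kodaira)}, University of Tokyo Press, 1969, 101--117.

\bibitem{DL93} R. DeVore and G. Lorentz, \emph{Constructive Approximation}, Springer, 1993.

\bibitem{F70} J. Franks, Anosov diffeomorphisms, \emph{Proc. Sympos. Pure Math.} 14 (1970), 61--93.

\bibitem{GS20} S. Gan and Y. Shi, Rigidity of center Lyapunov exponents and $su$-integrability, \emph{Comment. Math. Helv.} 95 (2020), 569--592.

\bibitem{GL24} R. Gu and W. Li, Stable Lyapunov spectrum rigidity of nilmanifold endomorphisms, arXiv:2404.04196.

\bibitem{GS22} R. Gu and Y. Shi, Topological and smooth classification of Anosov maps on torus, arXiv:2212.11457.

\bibitem{GX23} R. Gu and M. Xia, Semi-conjugacy rigidity for endomorphisms derived from Anosov on the 2-torus, arXiv:2311.12669.

\bibitem{GX26} R. Gu and M. Xia, On the absence of Anosov factors for DA local diffeomorphisms, arXiv:2609.10206.

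\bibitem{HS21} A. Hammerlindl and Y. Shi, Accessibility of derived-from-Anosov systems, \emph{Trans. Amer. Math. Soc.} 374 (2021), 2949--2966.

\bibitem{He79} M. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, \emph{Publ. Math. IH\'ES} 49 (1979), 5--233.

\bibitem{J88} J.-L. Journ\'e, A regularity lemma for functions of several variables, \emph{Rev. Mat. Iberoamericana} 4 (1988), 187--193.

\bibitem{KK07} B. Kalinin and A. Katok, Measure rigidity beyond uniform hyperbolicity: invariant measures for Cartan actions on tori, \emph{J. Mod. Dyn.} 1 (2007), 123--146.

\bibitem{Ka79} A. Katok, Bernoulli diffeomorphisms on surfaces, \emph{Ann. of Math.} 110 (1979), 529--547.

\bibitem{LY85} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms I, \emph{Ann. of Math.} 122 (1985), 509--539.

\bibitem{Liu03} P.-D. Liu, Ruelle inequality relating entropy, folding entropy and negative Lyapunov exponents, \emph{Comm. Math. Phys.} 240 (2003), 531--538.

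\bibitem{Ma81} R. Ma\~n\'e, A proof of Pesin's formula, \emph{Ergodic Theory Dynam. Systems} 1 (1981), 95--102.

\bibitem{MP75} R. Ma\~n\'e and C. Pugh, Stability of endomorphisms, in \emph{Lecture Notes in Math.} 468, Springer, 1975, 175--184.

\bibitem{Mo66} J. Moser, A rapidly convergent iteration method and non-linear partial differential equations I, \emph{Ann. Scuola Norm. Sup. Pisa} 20 (1966), 265--315.

\bibitem{Pr76} F. Przytycki, Anosov endomorphisms, \emph{Studia Math.} 58 (1976), 249--285.

\bibitem{QXZ09} M. Qian, J.-S. Xie and S. Zhu, \emph{Smooth Ergodic Theory for Endomorphisms}, Lecture Notes in Math. 1978, Springer, 2009.

\bibitem{Ru78} D. Ruelle, An inequality for the entropy of differentiable maps, \emph{Bol. Soc. Brasil. Mat.} 9 (1978), 83--87.

\bibitem{Ru79} D. Ruelle, Ergodic theory of differentiable dynamical systems, \emph{Publ. Math. IH\'ES} 50 (1979), 27--58.

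\bibitem{Tr83} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
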